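# A short proof of the Fumagalli–Malle subnormality criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime and $A$ a $p$-subgroup of a finite group $G$. Fumagalli and Malle proved that $A\le O_p(G)$ if every conjugacy class contains an element $g$ with $A$ subnormal in $\langle A,g\rangle$. We give a shorter and more elementary proof. It uses the classification of finite simple groups, but replaces most of the original case analysis by Jordan's covering lemma and one lemma of linear algebra.

## 1. Introduction

Throughout, $p$ is an odd prime.

**Theorem 1** (Fumagalli–Malle [FM, Theorem A]). *Let $A$ be a $p$-subgroup of a finite group $G$. Suppose that every conjugacy class of $G$ contains an element $g$ such that $A$ is subnormal in $\langle A,g\rangle$. Then $A\le O_p(G)$.*

Applying this to Sylow subgroups shows that a nilpotent subgroup of odd order satisfying the same hypothesis is subnormal [FM, Corollary B].

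**Previous work.** Wielandt's criterion assumes subnormality in $\langle A,g\rangle$ for all $g\in G$. The only earlier proof of Theorem 1 that I know is the one in [FM]. It reduces to almost simple groups by quoting orbit theorems of Isaacs, Navarro and Wolf [INW] and of Gluck [Gl]. For groups of Lie type it studies elementary abelian subgroups of algebraic groups, with further arguments for torsion primes, small ranks and missing Zsigmondy primes. Most sporadic groups are treated through their maximal subgroups. Aschbacher and Kleidman [AK] had earlier studied the related problem of finding a nilpotent hyperelementary subgroup that normalises no nontrivial $p$-subgroup.

**What is new.** The contribution is the proof, which is simpler in three ways.

1. The reduction is one induction, common to abelian and nonabelian minimal normal subgroups. It quotes neither orbit theorem.
2. Cyclic Sylow $p$-subgroups are removed at the outset by Jordan's lemma. This disposes of the small-rank and Zsigmondy exceptions in cross characteristic.
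3. One elementary lemma (Lemma 6) reduces the sporadic groups and all groups of Lie type in cross characteristic to numerical comparisons. Torsion primes and Weyl group sections play no role. A list of maximal subgroups is needed only for $Fi_{22}$ with $p=3$.

I keep several ideas from [FM]: the two choices of element in a direct product in Section 2, long cycles in alternating groups (see also [AK]), pairs of tori with Zsigmondy primes, and the test elements for diagonal and triality automorphisms. Lemma 6 adapts the classical weight-space argument for Frobenius groups. The fixed-point count for extraspecial groups is a standard technique for solvable linear groups.

We deduce Theorem 1 from two statements about a nonabelian finite simple group $S$. They are proved in Sections 4 and 5.

**Proposition 2.** *Some element of $S$ normalises no nontrivial $p$-subgroup of $S$.*

Such an element is a $p'$-element, since it centralises its own $p$-part.

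**Proposition 3.** *Let $a$ be a non-inner automorphism of $S$ of order $p$. There is a $p'$-element $x\in S$ such that $x^b\notin x^S$ for every conjugate $b$ of $a$ in $\operatorname{Aut}(S)$.*

## 2. Reduction to simple groups

We need an easy special case of Gluck's theorem.

**Lemma 4.** *If $P$ is a $p$-group of permutations of a finite set, then some subset has trivial setwise stabiliser in $P$.*

*Proof.* Enlarge $P$ to a Sylow subgroup of the symmetric group and treat its nontrivial orbits separately. We may then assume that $P=P_1\wr C_p$ acts on $p$ copies of a set of odd size. By induction choose a subset $\Delta_1$ for $P_1$. Take $\Delta_1$ in the first copy and its complement in every other copy. Since $\Delta_1$ and its complement have different sizes, the stabiliser fixes the first copy. It therefore fixes every copy, and so is trivial. ∎

For an automorphism $b$ of a group $M$ and $x\in M$, put
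$$[b,x]=(x^b)^{-1}x,\qquad [b,\langle x\rangle]=\langle [b,x^i]:i\in\mathbb Z\rangle .$$
This subgroup is normalised by $x$, because $[b,x^{i+1}]=[b,x][b,x^i]^x$.

**Lemma 5.** *Let $M$ be a finite group that is not a $p$-group. Let $\Gamma\le\operatorname{Aut}(M)$ leave no normal subgroup of $M$ invariant other than $1$ and $M$. Let $a\in\Gamma$ have order $p$, and suppose that the image of $P=\langle a^\Gamma\rangle$ in $\operatorname{Out}(M)$ is a $p$-group. Then there is a $p'$-element $x\in M$ such that $[b,\langle y\rangle]$ is not a $p$-group for any $b\in a^\Gamma$ and $y\in x^\Gamma$.*

*Proof.* By conjugation, it suffices to check the conclusion either with $y=x$ or with $b=a$. We use induction on $|M|$. Since $M$ is characteristically simple, one of the following cases applies.

**Case 1: $\Gamma$ permutes the factors of a decomposition $M=M_1\times\dots\times M_n$ into $n>1$ nontrivial groups.** The action on the factors is transitive, and $P$ induces a $p$-group of permutations.

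Suppose that $a$ moves a factor. Choose a set $\Delta$ of indices by Lemma 4. Let $x=\prod_{i\in\Delta}x_i$, where each $x_i\in M_i$ is a nontrivial $p'$-element. For each $b\in a^\Gamma$ there is an index $i\in\Delta\setminus\Delta^b$. The $i$th component of $[b,x]$ is then $x_i$, so $[b,x]$ is not a $p$-element.

Suppose instead that $a$ fixes every factor. We may assume that it acts nontrivially on $M_1$. Let $\Gamma_1$ be the group induced on $M_1$ by its stabiliser in $\Gamma$. The hypotheses pass to $(M_1,\Gamma_1,a|_{M_1})$. Indeed, inner automorphisms of $M$ restrict to inner automorphisms of $M_1$, and the translates of a proper $\Gamma_1$-invariant normal subgroup of $M_1$ generate a proper $\Gamma$-invariant normal subgroup of $M$.

Let $x_1\in M_1$ be given by induction. Choose $t_i\in\Gamma$ with $M_1^{t_i}=M_i$, and put $x=\prod_i x_1^{t_i}$. The first component $y_1$ of any $y\in x^\Gamma$ lies in $x_1^{\Gamma_1}$. The group $[a,\langle y\rangle]$ projects onto $[a,\langle y_1\rangle]$, so it is not a $p$-group.

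**Case 2: $M$ is an elementary abelian $p'$-group and a primitive $\Gamma$-module.** Here $P$ is a $p$-group, and it suffices to find $x$ with $C_P(x)=1$.

By Clifford's theorem, every abelian normal subgroup of $\Gamma$ generates a field in $\operatorname{End}(M)$, and so is cyclic. P. Hall's theorem on $p$-groups whose characteristic abelian subgroups are cyclic [Go, 5.4.9] shows that $P$ is cyclic or a central product of a cyclic group and an extraspecial group. Since $P$ is generated by elements of odd order $p$, it has exponent $p$. Thus $Z=Z(P)$ has order $p$, and either $P=Z$ or $P$ is extraspecial.

The group $Z$ generates a field $\mathbb F$ with $|\mathbb F|\ge4$, and acts on $M$ by scalars. If $P=Z$, any $x\ne1$ will do.

Otherwise write $|P|=pk^2$ with $k\ge3$. The faithful absolutely irreducible representations of $P$ have degree $k$, so $|M|\ge4^k$. An element $b\in P\setminus Z$ is conjugate to every element of $bZ$. Its $p$ eigenspaces over $\mathbb F$ therefore have equal dimension, and $|C_M(b)|=|M|^{1/p}$. There are fewer than $\frac32k^2$ subgroups of order $p$ in $P$. Hence the proportion of $x\in M$ with $C_P(x)\neq1$ is at most
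$$\tfrac32k^2\,|M|^{-2/3}\le\tfrac32k^2\,4^{-2k/3}\le\tfrac{27}{32}<1.$$

**Case 3: $M$ is nonabelian simple.** Take $x$ from Proposition 2 if $a$ is inner, and from Proposition 3 otherwise. Suppose that $R=[b,\langle x\rangle]$ is a $p$-group for some $b\in a^\Gamma$.

If $a$ is inner, then $R=1$ because $x$ normalises $R$. So $x$ centralises the subgroup $\langle b\rangle$ of $M$ of order $p$, a contradiction.

If $a$ is not inner, note that $x^b\in xR$. Thus $\langle x\rangle$ and $\langle x^b\rangle$ are complements to $R$ in $R\langle x\rangle$. By the Schur–Zassenhaus theorem, $\langle x^b\rangle=\langle x^u\rangle$ for some $u\in R$. Both generators lie in $xR$, so $x^b=x^u\in x^M$, a contradiction. ∎

Case 3 does not use the hypothesis on $P$. It therefore also proves [FM, Theorem C]: the element $x$ normalises no $p$-subgroup of $\operatorname{Aut}(M)$ containing a conjugate of $a$.

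**Proof of Theorem 1.** A subnormal $p$-subgroup of a finite group $L$ lies in $O_p(L)$. So each $a\in A$ has the following property:

> Every conjugacy class of $G$ contains an element $g$ with $a\in O_p(\langle a,g\rangle)$.

This property passes to powers of $a$ and to quotients of $G$. We show by induction on $|G|$ that it implies $a\in O_p(G)$. We may assume that $O_p(G)=1$ and, for a contradiction, that $a$ has order $p$.

Let $M$ be a minimal normal subgroup of $G$, and put $N=\langle a^G\rangle$. By induction $NM/M$ is a $p$-group. If $a$ centralises $M$, then $N\cap M\le Z(N)$. So $N$ is nilpotent and $a\in O_p(N)=1$, a contradiction.

Hence Lemma 5 applies to the group of automorphisms induced by $G$ on $M$. It gives a class $x^G$ such that $[a,\langle g\rangle]$ is not a $p$-group for any $g\in x^G$. But for some $g$ in this class, $[a,\langle g\rangle]\le O_p(\langle a,g\rangle)$. ∎

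## 3. Tools for simple groups

### 3.1 A lemma of linear algebra

Call an element $x\ne1$ of a finite group **$p$-isolated** if no nontrivial power of $x$ commutes with an element of order $p$. Write $\operatorname{ord}_m(u)$ for the multiplicative order of $u$ modulo $m$.

**Lemma 6.** *Let $x$ be a $p$-isolated element of odd order $m$ that normalises a nontrivial $p$-subgroup. Let $K$ be an algebraically closed field of characteristic different from $p$.*

*(a) The element $x$ normalises an elementary abelian subgroup $E$ of order $p^k$, where $k=\operatorname{ord}_m(p)$.*

*(b) If $E\langle x\rangle$ embeds in $\mathrm{PGL}_N(K)$, then $m\le N$.*

*(c) If $E\langle x\rangle$ embeds in $I/\{\pm1\}$, where $I$ is the isometry group of a nondegenerate bilinear form on $K^N$, then $2m\le N$.*

*Proof.* (a) Let $E$ be a minimal nontrivial $x$-invariant $p$-subgroup. It is elementary abelian, and $\langle x\rangle$ acts on it faithfully and irreducibly. We may therefore identify $E$ with a field $\mathbb F_p(\lambda)$, on which $x$ acts as multiplication by an element $\lambda$ of order $m$. This proves (a).

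The character group $\operatorname{Hom}(E,K^\times)$ is also a one-dimensional space over this field. Hence $x$ and inversion generate a group of order $2m$ that acts semiregularly on the nontrivial characters of $E$.

(c) The group $E\langle x\rangle$ has odd order, so it lifts to $I$. The set of nontrivial characters of $E$ occurring in $K^N$ is nonempty and stable under $x$. It is stable under inversion because $K^N$ is self-dual. So it has at least $2m$ members.

(b) Let $\tilde E$ be the preimage of $E$ in $\mathrm{GL}_N(K)$. Commutators in $\tilde E$ define an $x$-invariant alternating form on $E$. By irreducibility, the form is zero or nondegenerate.

If it is zero, then $\tilde E$ is abelian and diagonalisable. It has at least two and at most $N$ distinct weights on $K^N$, and $x$ permutes them. The quotient of two distinct weights is a nontrivial character of $E$. So each nontrivial power of $x$ fixes at most one weight, and by uniqueness that weight is fixed by $x$. In particular some weight is moved by $x$, and its orbit has length $m$. Thus $m\le N$.

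If the form is nondegenerate, then $k=2j$ is even. As for an extraspecial group, the irreducible constituents of $\tilde E$ on $K^N$ have degree $p^j$. Since $x$ preserves the form, $\lambda^{-1}$ is a Galois conjugate of $\lambda$. The Galois automorphism inverting $\lambda$ has order two, so $\lambda^{p^j}=\lambda^{-1}$. The odd number $m$ therefore divides the even number $p^j+1$, and $m\le(p^j+1)/2\le N$. ∎

### 3.2 Standard facts

By the classification, $S$ is alternating, sporadic or of Lie type. We count the Tits group as sporadic. We regard $\mathrm{Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $A_6$, $\mathrm{PSU}_3(3)$ and $\mathrm{PSL}_2(8)$.

**Zsigmondy's theorem.** Let $u,k$ be integers with $|u|\ge2$ and $k\ge3$. Unless $(u,k)$ is $(2,6)$ or $(-2,3)$, there is a prime $\ell$ with $\operatorname{ord}_\ell(u)=k$. We call it a *$(u,k)$-prime*. It is odd, and $\ell\equiv1\pmod k$. (For negative $u$, apply the usual statement to $|u|$ with exponent $2k$, $k/2$ or $k$, according as $k$ is odd, twice an odd number, or divisible by $4$.)

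**Orders.** Let $S$ be of Lie type over $\mathbb F_q$, where $q=r^f$ and $r$ is prime. For Suzuki and Ree groups, $q$ is an odd power of $2$ or $3$. Write $S=[H,H]$ with $H=\mathbf G^F$, where $\mathbf G$ is a simple algebraic group of adjoint type and $F$ is a Steinberg endomorphism.

The order of $H$ is a power of $q$ times a product of cyclotomic values $\Phi_j(q)$ [Ca, §2.9]. Let $h$ be the largest $j$ that occurs. The order formulae give $h\ge|H:S|$, and $h\ge3$ unless $S=\mathrm{PSL}_2(q)$. In particular, every prime $\ell$ with $\operatorname{ord}_\ell(q)=h$ divides $|S|$. The same formulae, applied to Levi subgroups, show that the order of a proper parabolic subgroup involves only factors $\Phi_j(q)$ with $j<h$.

**Tori.** Every $r'$-element of $S$ lies in a maximal torus of $S$. The orders of these tori are listed in [VV, Lemmas 1.2 and 1.3], and we recall them where they are used. For $p\ne r$ we obtain the following test.

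> **(T)** Let $x\neq1$ be an $r'$-element of $S$. Suppose that no maximal torus has order divisible by both $p$ and a prime divisor of the order of $x$. Then $x$ is $p$-isolated.

Indeed, $x$ is then a $p'$-element, and $S$ has no element of order $p\ell$ for any prime $\ell$ dividing the order of $x$.

## 4. Proof of Proposition 2

### 4.1 Cyclic Sylow subgroups

We may assume that $p$ divides $|S|$. Jordan's lemma says that a finite group is not the union of the conjugates of a proper subgroup.

Suppose that the Sylow $p$-subgroups of $S$ are cyclic, and let $Z\le S$ have order $p$. The normaliser of every nontrivial $p$-subgroup lies in a conjugate of the proper subgroup $N_S(Z)$. Jordan's lemma gives the required element.

**For the rest of this section, the Sylow $p$-subgroups of $S$ are not cyclic.**

### 4.2 Alternating groups

Suppose that $x\in A_n$ normalises a $p$-subgroup $Q\ne1$. The support of $Q$ is a nonempty $x$-invariant set of size divisible by $p$.

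Suppose first that $p\nmid n$. If $n$ is odd, take $x$ of cycle type $(n)$. If $n$ is even, take type $(n-1,1)$ when $p\nmid n-1$, and type $(n-2,2)$ otherwise. In each case no such set exists.

If $p\mid n$, let $x$ be a cycle of length $n-1$ or $n-2$, whichever is odd. The only nonempty $x$-invariant set of size divisible by $p$ is the whole set, so $Q$ moves every point. The $Q$-orbit of a fixed point of $x$ is $x$-invariant, so $Q$ is transitive. Hence $n$ is a power of $p$, and $x$ has exactly two fixed points. By coprime action (Glauberman's lemma), $C_Q(x)$ is transitive on these two points. This is impossible because $p$ is odd.

### 4.3 Sporadic groups, $F_4(2)$ and ${}^2E_6(2)$

Take $x$ of the prime order $\ell$ shown below. After each group we list the Sylow orders for the odd primes whose squares divide $|S|$. All the group data are from [At].

| $\ell$ | $\operatorname{ord}_\ell(p)$ for $p=3,5,7,\dots$ | Groups |
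|---|---|---|
| 7 | 6, 6 | $J_2\ (3^3 5^2)$, $McL\ (\mathbf{3^6}\,5^3)$ |
| 11 | 5, 5, 10 | $M_{11}\ (3^2)$, $M_{12}\ (3^3)$, $M_{22}\ (3^2)$, $J_1$ (none), $HS\ (3^2 5^3)$, $O'N\ (3^4 7^3)$, $Fi_{22}\ (\mathbf{3^9}\,5^2)$ |
| 13 | 3, 4 | $Suz\ (\mathbf{3^7}\,5^2)$, ${}^2F_4(2)'\ (\mathbf{3^3}\,5^2)$ |
| 17 | 16, 16, 16 | $J_3\ (3^5)$, $He\ (3^3 5^2 7^3)$, $Fi_{23}\ (3^{13}5^2)$, $F_4(2)\ (3^6 5^2 7^2)$ |
| 19 | 18, 9, 3 | $HN\ (3^6 5^6)$, $Th\ (3^{10}5^3 7^2)$, ${}^2E_6(2)\ (3^9 5^2 7^2)$ |
| 23 | 11, 22, 22, 22 | $M_{23}\ (3^2)$, $M_{24}\ (3^3)$, $Co_1\ (3^9 5^4 7^2)$, $Co_2\ (3^6 5^3)$, $Co_3\ (3^7 5^3)$, $J_4\ (3^3 11^3)$ |
| 29 | 28, 14, 7 | $Ru\ (3^3 5^3)$, $Fi_{24}'\ (3^{16}5^2 7^3)$ |
| 37 | 18, 36 | $Ly\ (3^7 5^6)$ |
| 47 | 23, 46, 23, 46, 46 | $B\ (3^{13}5^6 7^2)$, $M\ (3^{20}5^9 7^6 11^2 13^3)$ |

In every case $|C_S(x)|$ is $\ell$ or $2\ell$, and $p\neq\ell$. So $x$ is $p$-isolated. Suppose that it normalises a nontrivial $p$-subgroup. The subgroup $E$ of Lemma 6(a) is larger than a Sylow $p$-subgroup, except in the four bold cases, where $p=3$.

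- In $McL$ and ${}^2F_4(2)'$, the group $E$ would be a Sylow $3$-subgroup. But these are nonabelian.
- We have $Suz\le\mathrm{PGL}_{12}(\mathbb C)$ and $13>12$, contrary to Lemma 6(b).
- In $Fi_{22}$ we have $|E\langle x\rangle|=3^5\cdot11$. The only maximal subgroups of order divisible by this number are the groups $2.\mathrm{PSU}_6(2)$. So $E\langle x\rangle$ embeds in $\mathrm{PGL}_6(4)$, contrary to Lemma 6(b).

### 4.4 Lie type with $p=r$

By the Borel–Tits theorem [GLS, 3.1.3], the normaliser of a nontrivial $p$-subgroup lies in a proper parabolic subgroup. In $\mathrm{PSL}_2(q)$ these are all conjugate, and Jordan's lemma applies. Otherwise $h\ge3$ and $q$ is odd, so there is a $(q,h)$-prime $\ell$. By Section 3.2, an element of order $\ell$ lies in no proper parabolic subgroup.

### 4.5 Lie type with $p\ne r$

The groups $\mathrm{PSL}_2(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$ have cyclic Sylow $p$-subgroups, so they do not occur. In each remaining group we find a $p$-isolated element whose order is odd and too large for Lemma 6.

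**Linear and unitary groups.** Let $S=\mathrm{PSL}_n(q)$ and $u=q$, or $S=\mathrm{PSU}_n(q)$ and $u=-q$, where $n\ge3$. Put $d=\gcd(n,u-1)$. The maximal tori have orders $\prod_i|u^{n_i}-1|/(d|u-1|)$, where $\sum n_i=n$. For $k\in\{n,n-1\}$ with $k\ge3$, the only one of these orders divisible by a $(u,k)$-prime is $t_k$, where
$$t_n=\frac{|u^n-1|}{d\,|u-1|},\qquad t_{n-1}=\frac{|u^{n-1}-1|}{d}.$$
These two numbers are coprime, since $\gcd\big(\frac{u^n-1}{u-1},\,u^{n-1}-1\big)=d$.

If $n$ is prime, the Singer torus of order $t_n$ is a cyclic Hall subgroup. So $p\nmid t_n$, and we take $k=n$.

If $n$ is composite, take $k\in\{n,n-1\}$ with $p\nmid t_k$. In $\mathrm{PSL}_6(2)$ take $k=5$, and in $\mathrm{PSU}_4(2)$ take $k=4$. These two choices are allowed because $t_k$ is then $31$ or $5$, a prime dividing $|S|$ only once.

With these choices a $(u,k)$-prime $\ell$ exists. We have $\ell>n$, because $\ell\ge k+1$ and we use $k=n-1$ only for composite $n$. An element of order $\ell$ is $p$-isolated by (T). By Lemma 6(b) with $N=n$, it normalises no nontrivial $p$-subgroup.

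**Symplectic and orthogonal groups, $G_2$ and $E_7$.** The natural or minimal module embeds $S$ as in Lemma 6(c), with $N$ bounded as in the table. An entry $(k;t)$ means that if the order of a maximal torus is divisible by a $(q,k)$-prime, then all its odd prime divisors divide $t$.

| Type | First entry | Second entry | $N\le$ |
|---|---|---|---|
| $B_n,C_n$, $n\ge3$ odd | $(n;\ q^n-1)$ | $(2n;\ q^n+1)$ | $2n+1$ |
| $B_n,C_n$, $n$ even | $(2n;\ q^n+1)$ | $(2n-2;\ (q^{n-1}+1)(q^2-1))$ | $2n+1$ |
| ${}^2D_n$, $n\ge4$ | $(2n;\ q^n+1)$ | $(2n-2;\ (q^{n-1}+1)(q-1))$ | $2n$ |
| $D_n$, $n\ge4$ | $(n';\ q^{n'}-1)$ | $(2n-2;\ (q^{n-1}+1)(q+1))$ | $2n$ |
| $G_2$, $q\ge3$ | $(3;\ q^2+q+1)$ | $(6;\ q^2-q+1)$ | $7$ |
| $E_7$ | $(7;\ q^7-1)$ | $(14;\ q^7+1)$ | $56$ |

Here $n'$ is the odd member of $\{n-1,n\}$. The classical entries follow from the torus orders. Up to a power of $2$ these are $\prod_i(q^{n_i}\pm1)$ with $\sum n_i=n$, the number of plus signs being even for $D_n$ and odd for ${}^2D_n$.

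In each row, no odd prime divides both values of $t$. Use the first entry if $p$ does not divide its $t$, and the second otherwise.

A $(q,k)$-prime $\ell$ exists for the chosen entry. Indeed, Zsigmondy's theorem covers every entry except the second for $\mathrm{PSp}_4(q)$, $\mathrm{Sp}_6(2)$, $\mathrm{Sp}_8(2)$ and $\Omega_8^\pm(2)$. In these groups the first $t$ is $q^2+1$, $7$ or $17$. Its odd prime divisors have cyclic Sylow subgroups, so the first entry is the one chosen.

An element of order $\ell$ is $p$-isolated by (T). Since $\ell$ is odd and $\ell\equiv1\pmod k$, we have $\ell\ge2n-1$ in the classical rows, $\ell\ge7$ for $G_2$, and $\ell\ge29$ for $E_7$. Thus $2\ell>N$, and Lemma 6(c) applies.

**The other exceptional groups.** Each group below has a cyclic maximal torus $\langle x\rangle$ of the odd order $m$ shown (see, for example, [GM, Table 6]). By the group and torus orders, it is a Hall subgroup, and $m$ is coprime to every other maximal torus order. The minimal module gives $S\le\mathrm{PGL}_N(\overline{\mathbb F}_r)$.

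| $S$ | $m$ | $m\ge$ | $N\le$ |
|---|---|---|---|
| ${}^3D_4(q)$ | $\Phi_{12}(q)$ | 13 | 8 |
| $F_4(q)$, $q>2$ | $\Phi_{12}(q)$ | 73 | 26 |
| ${}^2F_4(q)$, $q>2$ | $q^2+q+1+(q+1)\sqrt{2q}$ | 109 | 26 |
| $E_6(q)$ | $\Phi_9(q)/\gcd(3,q-1)$ | 73 | 27 |
| ${}^2E_6(q)$, $q>2$ | $\Phi_{18}(q)/\gcd(3,q+1)$ | 703 | 27 |
| $E_8(q)$ | $\Phi_{30}(q)$ | 331 | 248 |

Since the Sylow $p$-subgroups are not cyclic, $p\nmid m$. So $x$ is $p$-isolated by (T). As $m>N$, Lemma 6(b) completes the proof of Proposition 2. ∎

## 5. Proof of Proposition 3

The outer automorphism groups of alternating and sporadic groups are $2$-groups, so $S$ is of Lie type. Let $H^+$ be generated by $H$ and the automorphisms induced by automorphisms of $\overline{\mathbb F}_r$. By [GLS, 2.5.12], both $H$ and $H^+$ are normal in $\operatorname{Aut}(S)$, the index $|H:S|$ is prime to $r$, and $H^+/H$ is cyclic. Moreover $|\operatorname{Aut}(S):H^+|\le2$ unless $S=\mathrm P\Omega_8^+(q)$, when the quotient is $S_3$.

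Let $b$ be any conjugate of $a$. In each case below, the choice of $x$ is independent of $b$.

**Case 1: $a\in H$.** Then $p\neq r$. Let $x\in S$ be regular unipotent. Since $\mathbf G$ is adjoint, $C_H(x)$ is an $r$-group [Ca, §5.1], and so lies in $S$. If $x^b\in x^S$, then $b\in C_H(x)S=S$, a contradiction.

**Case 2: $a\in H^+\setminus H$.** The unique subgroup of order $p$ in $H^+/H$ is generated by the image of a Steinberg endomorphism $F_0$ of $\mathbf G$, as follows.

- If $S={}^3D_4(q)$ and $p=3$, then $F_0$ is the standard $q$-Frobenius map, and $\mathbf G^{F_0}$ has type $D_4(q)$. Here $h=12$.
- Otherwise $p\mid f$, and we may take $F_0^p=F$, with $\mathbf G^{F_0}$ of the same type as $S$ over the field of order $q^{1/p}$.

In both cases $p\mid hf$ and $hf\ge6$. Let $\ell$ be an $(r,hf)$-prime. It exists unless $S=\mathrm{PSL}_2(8)$, where we take $\ell=7$. Then $\ell\ne p$. By the order formulae, $\ell$ divides $|S|$ but not $|\mathbf G^{F_0}|$.

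Let $x\in S$ have order $\ell$. If $x^b\in x^S$, then the class $x^H$ is stable under $H\langle b\rangle$, and hence under $F_0$. By the Lang–Steinberg theorem, an $F_0$-stable conjugacy class of $\mathbf G$ meets $\mathbf G^{F_0}$. So $\ell$ divides $|\mathbf G^{F_0}|$, a contradiction.

**Case 3: $a\notin H^+$.** Then $S=\mathrm P\Omega_8^+(q)$ and $p=3$. By triality, $b$ maps stabilisers of singular $1$-spaces to stabilisers of totally singular $4$-spaces.

Write the natural module as $U\perp W$, with both summands of dimension $4$ and of minus type. Choose an odd prime $\ell\mid q^2+1$, and note that $\ell\neq3$. Let $x$ have order $\ell$ and act irreducibly on $U$ and trivially on $W$.

Every $x$-invariant totally singular subspace lies in $W$, which has Witt index one. So $x$ fixes a singular $1$-space but no totally singular $4$-space. Since $x^b$ fixes such a $4$-space, $x^b\notin x^S$. ∎

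This completes the proof of Theorem 1.
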